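# Mirror symmetry of orthosymplectic quivers on the squashed sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the three-dimensional orthosymplectic quiver theories $T_\rho^\sigma[SO(2N)]$ and $T_\sigma^\rho[SO(2N)]$ have equal squashed sphere partition functions, as predicted by the mirror symmetry of Feng–Hanany and Gaiotto–Witten. The result holds for all $N$, all admissible partitions with odd parts, and all values of the squashing and the axial mass. For a dense set of couplings we evaluate both integrals in terms of one self-dual eigenfunction of the Macdonald operators of type $D_N$.

## 1. Introduction

### 1.1. Orthosymplectic quivers

We study hyperbolic hypergeometric integrals attached to linear quivers whose nodes are alternately symplectic and orthogonal. They depend on two periods $\omega_1,\omega_2>0$ and a coupling $g$, where
$$0<\operatorname{Re}g<Q,\qquad Q=\omega_1+\omega_2,\qquad g^*=Q-g. \tag{1.1}$$
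The ratio of the periods is the squashing parameter, and $\operatorname{Im}g$ is the axial mass. Except in Theorem 1 and Proposition 2 we take $g$ real.

Let $\gamma(u)=1/S_2(u|\omega_1,\omega_2)$ be the hyperbolic gamma function (Appendix A), and write $\gamma(a\pm u)=\gamma(a+u)\gamma(a-u)$. For finite multisets of numbers, $\mathbf a+\mathbf b$ is the multiset of all sums $a+b$, and
$$\gamma(\mathbf a)=\prod_k\gamma(a_k),\qquad \Lambda^2\mathbf a=\{a_k+a_l\}_{k<l},\qquad S^2\mathbf a=\{a_k+a_l\}_{k\le l}.$$

Let $V$ be a symplectic or orthogonal space of dimension $v$, with rank $r=\lfloor v/2\rfloor$ and root system $R_V$ of type $C_r$, $B_r$ or $D_r$. To $z\in\mathbb C^r$ we attach the multiset $\mathbf z=\{\pm z_1,\dots,\pm z_r\}$, with an additional $0$ if $v$ is odd. Functions invariant under signed permutations of $z$ are regarded as functions of $\mathbf z$. Put $\operatorname{ad}\mathbf z=S^2\mathbf z$ in the symplectic case and $\operatorname{ad}\mathbf z=\Lambda^2\mathbf z$ in the orthogonal case. Define
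$$\varphi(z)=\gamma(g+\operatorname{ad}\mathbf z)=\frac1{\gamma(g^*+\operatorname{ad}\mathbf z)},\qquad 
dm(z)=\frac1{2^{\lceil v/2\rceil}r!}\prod_{\alpha\in R_V}\frac1{\gamma(\alpha\cdot z)}\prod_{j=1}^r\frac{dz_j}{i\sqrt{\omega_1\omega_2}}. \tag{1.2}$$
Integration is over $(i\mathbb R)^r$. For variables $x,z$ of two spaces of opposite type, the **kernel function** is
$$K(x,z)=\gamma(g^*/2+\mathbf x+\mathbf z). \tag{1.3}$$

Let $\rho,\sigma$ be partitions of $2N$ into odd parts. We call the pair **admissible** if $\rho\le\sigma'$ in the dominance order, where $\sigma'$ is the conjugate partition. This condition is symmetric in $\rho$ and $\sigma$. The length $\ell$ of $\rho$ is even. For $0\le i\le\ell$ put
$$d_i=\sum_{j>i}\rho_j-\frac{1-(-1)^i}2,\qquad v_i=d_i-\sum_j\max(\sigma_j-i,0),\qquad f_i=\#\{j:\sigma_j=i\}. \tag{1.4}$$
All $d_i$ are even, and so are the $v_i$ with $i$ odd. Admissibility gives $v_i\ge0$, $v_0=v_\ell=0$ and $\sigma_1<\ell$.

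The $i$-th node of the quiver $T_\rho^\sigma[SO(2N)]$ is a space of dimension $v_i$, symplectic for odd $i$ and orthogonal for even $i$. It carries $f_i$ half-hypermultiplets [GW, CHMZ]. The partition function on the squashed sphere [HHL] is
$$Z_\rho^\sigma(g)=2^{\ell/2-1}\int\prod_{i=1}^{\ell-1}K(z^{(i-1)},z^{(i)})\,\gamma(g^*/2+\mathbf z^{(i)})^{f_i}\,\varphi(z^{(i)})\,dm(z^{(i)}). \tag{1.5}$$
The prefactor assigns a factor $2$ to every orthogonal node, empty ones included. It corresponds to the gauge groups $SO(v_i)$ rather than $O(v_i)$. The integral converges absolutely (Appendix B) and is positive for real $g$.

### 1.2. Mirror symmetry

Our main result is the following identity, proved in Sections 2–4.

**Theorem 1.** *For every admissible pair $\rho,\sigma$ and all parameters (1.1),*
$$Z_\rho^\sigma(g)=Z_\sigma^\rho(g^*). \tag{1.6}$$

For $\rho=\sigma=(1^{2N})$ this is the self-duality of $T[SO(2N)]$. For $\sigma=(1^{2N})$ and $\rho=(2N-2k-1,2k+1)$ with $N\ge2k+1$, it relates the $USp(2k)$ theory with $N$ flavours to the quiver
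$$SO(2)-USp(2)-\dots-SO(2k)-USp(2k)-SO(2k+1)-\dots-USp(2k)-SO(2k)-\dots-SO(2),$$
which has a half-hypermultiplet on the first and on the last $USp(2k)$ node. For example, when $k=1$ and $\omega_1=\omega_2=g=1$, direct integration gives $1/(12\pi)$ on both sides for $N=3$, and $1/(120\pi)$ for $N=4$.

**Remark.** The brane construction also allows even parts. These produce nodes that are bad in the sense of [GW], for which the integral diverges, and we do not consider them. We make no claim about the superconformal index.

These dualities were proposed by B. Feng and A. Hanany [FH] and, in general form, by D. Gaiotto and E. Witten [GW]. They have been tested by Hilbert series and index computations, see [CHMZ, CHZ, HMZ].

Much more is known for unitary quivers. The partition function of $T[U(N)]$ is an eigenfunction of the Ruijsenaars operators [BKK], and its self-duality is proved in [BDKK2]. General linear and circular unitary quivers are treated by the dualization algorithm [CHMPS, CHM]. R. Comi and S. Garavaglia [CG] recently extended that algorithm to the unitary $D$-shaped mirrors of symplectic theories. They point out that the orthosymplectic mirrors have not been treated in this way. The unitary arguments use a spectral (Fayet–Iliopoulos) parameter at every node, and (1.5) has no such parameters.

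### 1.3. Van Diejen operators and kernel identity

Write $[u]_1=2\sin(\pi u/\omega_2)$, $[u]_2=2\sin(\pi u/\omega_1)$, $q=e^{2\pi i\omega_1/\omega_2}$ and $t=e^{2\pi ig/\omega_2}$. Let $T^a$ be the shift by a vector $a$, and let $\varepsilon_j$ be the standard basis vectors.

For a space $V$ of even dimension $2r$, let $M_V(\zeta)$ be the generating function of van Diejen's commuting operators [vD], monic of degree $r$ in $\zeta$ as in [M]. We take the Koornwinder parameters $(\pm1,\pm q^{1/2})$ for orthogonal $V$ and $(\pm t^{1/2},\pm(qt)^{1/2})$ for symplectic $V$. We use three known properties.

**(i)** The operator has the form
$$M_V(\zeta)=\sum_{\kappa\in\{0,\pm1\}^r}U_\kappa A_\kappa T^{\omega_1\kappa},\qquad A_\kappa(z)=\prod_{\alpha\in R_V}\ \prod_{0\le j<\alpha\cdot\kappa}\frac{[\alpha\cdot z+j\omega_1+g]_1}{[\alpha\cdot z+j\omega_1]_1}. \tag{1.7}$$
Here $U_\kappa=U_{-\kappa}$ depends only on $\zeta$ and on the $z_j$ with $\kappa_j=0$. It is a linear combination of products of ratios $[u+g]_1/[u]_1$ with $u=\pm(\alpha\cdot z+j\omega_1)$, $j\in\{0,1\}$. Each product has at most simple poles on the walls $\alpha\cdot z=0$.

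**(ii)** For orthogonal $V$, the coefficient of $-\zeta^{r-1}$ is the Macdonald operator $\sum_{\kappa=\pm\varepsilon_j}A_\kappa T^{\omega_1\kappa}$. Expanded in powers of $e^{2\pi i\alpha\cdot z/\omega_2}$, $\alpha>0$, the operator $M_V(\zeta)$ has the leading part
$$\prod_{j=1}^r\bigl(\zeta-t^{j-r}T^{\omega_1\varepsilon_j}-t^{r-j}T^{-\omega_1\varepsilon_j}\bigr). \tag{1.8}$$

**(iii)** Let $V,V'$ be of opposite type, with dimensions $2r\ge2r'$ and variables $x,z$. Then
$$M_V(\zeta)K(x,z)=\prod_j(\zeta-t^j-t^{-j})\;M_{V'}(\zeta)K(x,z). \tag{1.9}$$
The product is over $0\le j<r-r'$ for orthogonal $V$ and over $1\le j\le r-r'$ for symplectic $V$. This is a special case of the **kernel identity** of Y. Masuda [M, Theorem 2.1], whose first-order case is in [KNS]. After division by $K$ it is an identity of rational functions, so it holds for $|q|=1$.

Now take the alternating chain of spaces of dimensions $d_0=2N,d_1,\dots,d_\ell=0$, the first one orthogonal. Define functions of their variables by
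$$F_\ell=1,\qquad F_{i-1}(x)=\int K(x,z)F_i(z)\varphi(z)\,dm(z),\qquad F_\rho=F_0. \tag{1.10}$$
Up to the power of $2$, $F_\rho$ is the integral (1.5) for $\sigma=(1^{2N})$, with masses $x\in\mathbb C^N$.

Let $\mathrm{Str}(n)=\{\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2\}$, which is empty for $n\le0$. Define $h=h_\rho\in\mathbb Z^N$ by
$$h_1\ge\dots\ge h_N=0,\qquad \{\pm h_1,\dots,\pm h_N\}=\bigcup_j\mathrm{Str}(\rho_j).$$
Let $M_1(\zeta)$ be the operator (1.7) of type $D_N$, and let $M_2(\zeta)$ be obtained from it by exchanging the periods. For $s\in\{1,2\}$ put $s'=3-s$. In Section 2 we prove the following.

**Theorem 2.** *The function $F_\rho$ extends holomorphically to the tube $\mathcal T=\{\operatorname{Im}x_1>\dots>\operatorname{Im}x_N>0\}$, and there*
$$M_s(\zeta)F_\rho=\prod_{j=1}^N\Bigl(\zeta-2\cos\frac{2\pi gh_j}{\omega_{s'}}\Bigr)F_\rho,\qquad s=1,2. \tag{1.11}$$

### 1.4. Specialization formula

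The integral (1.5) with general $\sigma$ is a special value of the function $E_\rho=\varphi F_\rho$. Decompose $\mathfrak{so}(2N)$ under an $\mathfrak{sl}_2$ of Jordan type $\sigma$, and put
$$B_\sigma(g)=\prod_J\gamma\bigl((J+1)g\bigr), \tag{1.12}$$
where $J$ runs over the spins of the irreducible summands, with multiplicity.

**Theorem 3.** *Let $Ng^*<4^{-\ell-1}\min(\omega_1,\omega_2)$. Then $E_\rho$ extends holomorphically to the strip $|\operatorname{Re}x_j|<Ng^*$, and for every admissible pair*
$$Z_\rho^\sigma(g)=2^{\ell/2-1}B_\sigma(g^*)\,E_\rho(g^*h_\sigma). \tag{1.13}$$

Section 4 contains the proof. The principle that nilpotent Higgsing amounts to taking residues is well known in physics [GRR, CHMZ]. Our contour argument is modelled on E. Rains' treatment of elliptic Dixon integrals [Ra].

### 1.5. Elementary couplings

For a dense set of couplings in $\mathbb Z\omega_1+\mathbb Z\omega_2$ we solve the system (1.11) in elementary functions. This gives the finite formula (3.10) for $Z_\rho^\sigma$, in which mirror symmetry is manifest.

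In rank one, elementary eigenfunctions at such couplings were found by S. Ruijsenaars [Ru2]. In type $A$, M. Hallnäs [H] expressed the hyperbolic eigenfunctions through Baker–Akhiezer functions at a discrete set of couplings. For unitary quivers on the round sphere, a formula of the shape (3.10) appears in [NTY].

## 2. Quiver integrals diagonalize van Diejen operators

**Proof** of Theorem 2. We first move the operators through the integrals (1.10) when the shifts are small, by the contour argument used in type $A$ in [HR] and [BDKK1, Section 2]. Then we continue analytically.

**I. Small shifts.** Assume $\omega_1<\min(g^*/2,\omega_2)$. By Proposition 2, each $F_i$ is holomorphic for $|\operatorname{Re}z_j|<g^*/2$, and the integrands below decay exponentially.

Put $c(u)=\gamma(g+u)/\gamma(u)$ and $\mu(z)=\prod_{\alpha\in R_V}c(\alpha\cdot z)$, so that $\varphi\,dm=\mathrm{const}\cdot\mu\,dz$. By (A.1),
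$$\mu(z)A_\kappa(z)=\prod_{\alpha\in R_V}c\bigl(\alpha\cdot z+\omega_1\max(\alpha\cdot\kappa,0)\bigr). \tag{2.1}$$
In the integral
$$\int\mu\,U_\kappa A_\kappa\,K(x,z+\omega_1\kappa)\,F_i(z)\,dz$$
with imaginary $x$, move the contour by $-\omega_1\kappa$. The arguments of $c$ in (2.1) keep their real parts in $[0,2\omega_1]$, where $c$ is regular. The factor $U_\kappa$ does not change, and its poles on the contour are cancelled by zeros of $\mu$. So no pole is crossed.

The substitution $z\to z-\omega_1\kappa$ turns (2.1) into $\mu A_{-\kappa}$. Summing over $\kappa$, we get
$$\int\bigl(M_V(\zeta)K\bigr)F_i\,\mu\,dz=\int K\,\bigl(M_V(\zeta)F_i\bigr)\mu\,dz,$$
where $M_V$ acts on $z$.

By (1.9) and descending induction, every $F_i$ is an eigenfunction. The step from $F_i$ to $F_{i-1}$ contributes the factors $\zeta-t^j-t^{-j}$ with $0\le j\le(\rho_i-1)/2$ for odd $i$, and with $1\le j\le(\rho_i-1)/2$ for even $i$. These values of $j$ are exactly the entries of $h$. This proves (1.11) for $s=1$ and imaginary $x\in\mathcal T$.

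**II. Continuation.** Let $x\in\mathcal T$, and let the parameters be any real ones satisfying (1.1). Choose a smooth, odd, compactly supported real function $p$ with
$$|p(\operatorname{Im}x_j)-\operatorname{Re}x_j|<g^*/2,\qquad j=1,\dots,N.$$
Integrate all variables of all nodes over the curve $\{p(y)+iy:y\in\mathbb R\}$.

The poles and zeros of $\gamma$ are real. If the sum or difference of two points of the curve is real, then it is zero. Together with the condition on $p$, this shows that the integrand is regular on the contour.

The permitted functions $p$ form a convex set, so by Cauchy's theorem the integral does not depend on $p$. It therefore continues $F_\rho$ to $\mathcal T$. By Proposition 2 it is real analytic in $(g,\omega_1,\omega_2)$, and so are the coefficients of $M_1$ on $\mathcal T$. Hence (1.11) with $s=1$ holds for all parameters. The case $s=2$ follows because $F_\rho$ is symmetric in the periods. $\Box$

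## 3. Mirror symmetry of partition functions

For $N=1$ both sides of (1.6) equal $1$, so let $N\ge2$. Until Section 3.5 we assume that $\omega_1/\omega_2$ is irrational and that
$$g=(m_1+1)\omega_1-m_2\omega_2,\qquad g^*=(m_2+1)\omega_2-m_1\omega_1 \tag{3.1}$$
with positive integers $m_1,m_2$. The argument has four steps.

1. From two Baker–Akhiezer functions we build a function $\Psi(x,\lambda)$ with the required duality.
2. The equations (1.11) force $F_\rho$ to be elementary.
3. The behaviour at infinity identifies $E_\rho$ with an explicit multiple of $\Psi(x,gh_\rho)$.
4. Theorem 3 gives (1.6) for the couplings (3.1), and these couplings are dense.

### 3.1. Baker–Akhiezer functions

Let $R_+=\{\varepsilon_i\pm\varepsilon_j\}_{i<j}$ and $\delta=(N-1,\dots,1,0)$. Let $W$ be the group of all signed permutations, and let $\chi(w)$ be the sign of the underlying permutation. Put
$$e_\lambda(x)=\exp\frac{2\pi i\,\lambda\cdot x}{\omega_1\omega_2},\qquad \eta_s=m_s\omega_s\delta,$$
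$$D_s(x)=\prod_{\alpha\in R_+}\prod_{|j|\le m_s}[\alpha\cdot x+j\omega_s]_s,\qquad L_s(\lambda)=\prod_{\alpha\in R_+}\prod_{j=1}^{m_s}[\alpha\cdot\lambda+j\omega_s]_s.$$
The function $D_s$ is $\omega_{s'}\mathbb Z^N$-periodic, and $D_s(wx)=\chi(w)D_s(x)$.

We use the results of O. Chalykh [C], see also [CE, Section 3]. They are valid whenever $q$ is not a root of unity. There is a Laurent polynomial $P_s(x,\lambda)$ in the variables $e^{2\pi ix_j/\omega_{s'}}$ and $e^{2\pi i\lambda_j/\omega_{s'}}$ with the following properties.

* $P_s(x,\lambda)e_\lambda(x)$ is an eigenfunction of the Macdonald operator with step $\omega_s$ and coupling $-m_s\omega_s$.
* $P_s=e_{-\eta_s}(x)\bigl(L_s(\lambda)+\cdots\bigr)$. Each omitted term contains $e_{\omega_s\mu}(x)$, where $\mu$ is a nonempty sum of positive roots.
* $P_s(x,\lambda)=P_s(\lambda,x)=P_s(wx,w\lambda)$ for $w\in W$.

The polynomial $P_s$ is the unique solution of a finite linear system, so its coefficients are rational in $e^{\pi i\omega_s/\omega_{s'}}$. Uniqueness also extends the invariance from the Weyl group of $D_N$ to $W$. For $N=2$ one takes a product of two rank one functions.

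Define difference operators $S_s$ by $S_se_\lambda=P_s(\cdot,\lambda)e_\lambda$. They commute with $W$. Put
$$\mathcal M_s(\zeta)=D_1M_s(\zeta)D_1^{-1},\qquad M_s^0(\zeta)=\prod_j\bigl(\zeta-T^{\omega_s\varepsilon_j}-T^{-\omega_s\varepsilon_j}\bigr).$$
Note that $\mathcal M_2=M_2$. By periodicity of the coefficients, $S_1$ commutes with $S_2$ and with $\mathcal M_2$.

Conjugation by $D_1$ replaces each factor $[u+(m_1+1)\omega_1]_1/[u]_1$ of the Macdonald operator by $[u-m_1\omega_1]_1/[u]_1$. So for both $s$, the first-order operator in $\mathcal M_s$ has coupling $-m_s\omega_s$. By (1.8), the leading part of $\mathcal M_s$ is $e_{-\eta_s}M_s^0\,e_{\eta_s}$.

For generic $\lambda$, the first-order operator has only one formal eigenseries with leading term $e_{\lambda-\eta_s}$. By commutativity, $S_se_\lambda$ is then an eigenfunction of $\mathcal M_s(\zeta)$, and the eigenvalue is read from the leading part. Thus
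$$\mathcal M_s(\zeta)\,S_s=S_s\,M_s^0(\zeta). \tag{3.2}$$

Finally, define
$$\Theta(x,\lambda)=S_1S_2\sum_{w\in W}\chi(w)e_{w\lambda}(x),\qquad \Psi(x,\lambda)=\frac{\Theta(x,\lambda)}{D_2(x)D_1(\lambda)}. \tag{3.3}$$
Since $S_1S_2e_\lambda=P_1P_2e_\lambda$, we have $\Theta(x,\lambda)=\Theta(\lambda,x)$.

The function $\Theta$ is $\chi$-equivariant in each argument, so it is divisible by $\prod_{\alpha\in R_+}(\alpha\cdot x)(\alpha\cdot\lambda)$. For $k\in\mathbb Z$ and $|j|\le m_1$, the number $[kg+j\omega_1]_1$ vanishes only if $k=j=0$. The same holds for $[kg^*+j\omega_2]_2$ with $|j|\le m_2$. Hence $\Psi$ is regular on $g^*\mathbb Z^N\times g\mathbb Z^N$. It is $W$-invariant in each argument.

**Proposition 1.** *There is a constant $\theta$ with $|\theta|=1$ such that*
$$E_\rho(x)=\theta\,2^{-\ell/2}B_\rho(g)\,\Psi(x,gh_\rho). \tag{3.4}$$

The next three subsections prove this. By **system $s$** we mean (1.11) with $M_s$ replaced by $\mathcal M_s$. By the **free system $s$** we mean (1.11) with $M_s$ replaced by $M_s^0$. The function $G=D_1F_\rho$ solves systems 1 and 2 on $\mathcal T$.

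### 3.2. Reduction to exponential polynomials

An exponential polynomial is a finite sum $\sum_\lambda p_\lambda e_\lambda$ with polynomials $p_\lambda$ and real exponents $\lambda$.

**Lemma 1.** *$G$ is an exponential polynomial, and $G(wx)=\chi(w)G(x)$.*

**Proof.** Fix $j$ and write $T=T^{\omega_1\varepsilon_j}$. The function $S_1e_\lambda$ is a combination of exponentials $e_{\lambda+\omega_1\mu}$ with $\mu\in\mathbb Z^N$ and $|\mu_j|\le n$, for some fixed $n$. So it is annihilated by
$$\prod_{|l|\le n}\prod_{k=1}^N\Bigl(q^{-l}T+q^lT^{-1}-2\cos\frac{2\pi\lambda_k}{\omega_2}\Bigr)=\sum_r a_r(\lambda)T^r. \tag{3.5}$$
Each $a_r$ is a symmetric polynomial in the cosines. By (3.2), it is the eigenvalue on $S_1e_\lambda$ of some polynomial $\mathcal A_r$ in the coefficients of $\mathcal M_1(\zeta)$.

It follows that $\bigl(\sum_rT^r\mathcal A_r\bigr)S_1$ kills every $e_\lambda$, so this operator is zero. The ring of difference operators has no zero divisors, and therefore $\sum_rT^r\mathcal A_r=0$. Applying this identity to $G$, we find that the operator (3.5) with $\lambda=gh$ annihilates $G$. The same argument applies to the second period.

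Thus the translates of $G$ by $\omega_1\mathbb Z^N+\omega_2\mathbb Z^N$ span a finite-dimensional space of holomorphic functions on $\mathcal T$. This group is dense in $\mathbb R^N$. So the space is invariant under all real translations, and hence under differentiation. Therefore $G$ is a finite sum of polynomials times exponentials. The exponents are real because the roots in $T$ of (3.5) have modulus one.

The equality $G=D_1F_\rho$ extends by analyticity to all of $(i\mathbb R)^N$, where $F_\rho$ is $W$-invariant. $\Box$

### 3.3. Solution of the difference equations

Order the exponents lexicographically. The **leading part** of an exponential polynomial is its term $p_\lambda e_\lambda$ with the smallest $\lambda$.

**Lemma 2.** *Let a nonzero exponential polynomial solve system $s$ and have leading part $p\,e_{\lambda-\eta_s}$. Then $\lambda\in gWh+\omega_{s'}\mathbb Z^N$. If $L_s(\lambda)\ne0$, then there is a polynomial $\tilde p$ such that $S_s(\tilde p\,e_\lambda)$ solves system $s$ and has the same leading part.*

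**Proof.** Positive roots are lexicographically positive. Comparing leading parts, we see that $p\,e_\lambda$ solves the free system $s$. Its terms of top degree give the condition on $\lambda$.

The leading part of $S_s$ is $e_{-\eta_s}$ times the constant coefficient operator with symbol $L_s$. If $L_s(\lambda)\neq0$, this operator is invertible on $\mathbb C[x]e_\lambda$, and it commutes with $M_s^0$. Let $\tilde p\,e_\lambda$ be the preimage of $p\,e_\lambda$ and use (3.2). $\Box$

Let $W_h$ be the stabilizer of $h$ in $W$, and put
$$\Pi_h(x)=\prod_{\alpha\in R_+,\ \alpha\cdot h=0}\alpha\cdot x.$$

**Lemma 3.** *There is a polynomial $p$, divisible by $\Pi_h$ and $\chi$-equivariant under $W_h$, such that*
$$G=S_1S_2G_0,\qquad G_0=\sum_{w\in W/W_h}\chi(w)\,w(p\,e_{-gh}). \tag{3.6}$$

**Proof.** Let $\mathcal X$ be the space of exponential polynomials with exponents in $gWh+\omega_2\mathbb Z^N$. For $\lambda\in ga+\omega_2\mathbb Z^N$ with $a\in Wh$, the factors of $L_1(\lambda)$ are
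$$\pm\bigl[\bigl((m_1+1)\,\alpha\cdot a+j\bigr)\omega_1\bigr]_1,\qquad 1\le j\le m_1.$$
None of them vanishes. So on $\mathcal X$ the operator $S_1$ is injective and shifts the leading exponent by $-\eta_1$.

Using Lemma 2 with $s=1$, remove the leading part of $G$, and repeat. All exponents stay in finitely many cosets of $\omega_1\mathbb Z^N$. Each such coset meets $gWh+\omega_2\mathbb Z^N$ in a finite set. Since the leading exponent strictly increases, the process stops, and $G=S_1H$ with $H\in\mathcal X$.

After their denominators are cleared, the operators of system 2 preserve $\mathcal X$ and commute with $S_1$. By injectivity, $H$ solves system 2 and is $\chi$-equivariant. Write $H=\sum_{a\in Wh}H_a$, where $H_a$ has exponents in $ga+\omega_2\mathbb Z^N$. These cosets are disjoint. So each $H_a$ solves system 2, and $wH_a=\chi(w)H_{wa}$. In particular $H_{-h}\ne0$.

Consider any nonzero solution of system 2 with exponents in $-gh+\omega_2\mathbb Z^N$. By Lemma 2, its leading exponent has the form
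$$-gh-\eta_2-m_2\omega_2(h+b),\qquad b\in Wh.$$
The vector $h+b$ is lexicographically nonnegative. Hence this leading exponent is **at most** $-gh-\eta_2$.

On the other hand, Proposition 3(a) bounds $|G(iy)|$ in the chamber $y_1>\dots>y_N>0$ by a polynomial times $e_\xi(iy)$, where
$$\xi=g(\delta-h)-(2m_1+1)\omega_1\delta=-gh-\eta_1-\eta_2.$$
Restricting to a generic ray with $y_1\gg\dots\gg y_N$, we see that the leading exponent of $G$ is at least $\xi$. So every exponent of $H$ is **at least** $-gh-\eta_2$.

Thus the leading exponent of $H_{-h}$ equals $-gh-\eta_2$. The factors of $L_2(-gh)$ are $\pm[(m_2\,\alpha\cdot h+j)\omega_2]_2$ with $\alpha\cdot h\ge0$ and $j\ge1$, so they do not vanish. By Lemma 2 there is a polynomial $p$ such that $H_{-h}-S_2(p\,e_{-gh})$ is a solution all of whose exponents exceed $-gh-\eta_2$. By the upper bound above, this solution is zero.

Finally, $S_2$ is injective on $\mathbb C[x]e_{-gh}$. So $p$ is $\chi$-equivariant under $W_h$, and hence divisible by $\Pi_h$. $\Box$

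### 3.4. Calculation of the constant

Let $x^{\mathbf k}$ be the lexicographically highest monomial of $\Pi_h$. Thus $k_j$ is the number of roots $\varepsilon_j\pm\varepsilon_l$, $l>j$, orthogonal to $h$. Write $|\mathbf k|=\sum k_j$ and $\mathbf k!=\prod k_j!$.

**Proof** of Proposition 1. Order the monomials $x^{\mathbf n}e_\lambda$ by the lexicographic order of $(-\lambda_1,n_1,-\lambda_2,n_2,\dots)$. The highest monomial of an exponential polynomial is the one that dominates when $x=iy$ and $y_1,y_2,\dots,y_N$ tend to $+\infty$ one after another.

The set of monomials of $G_0$ is $W$-stable. So the highest one has $-\lambda_1\ge\dots\ge-\lambda_N\ge0$, that is, $\lambda=-gh$. The operator $S_1S_2$ multiplies it by $(L_1L_2)(-gh)\,e_{-\eta_1-\eta_2}\ne0$, and otherwise produces only lower monomials.

Comparing with Proposition 3(b), we find that the highest monomial of $p$ is $x^{\mathbf k}$. Since $\Pi_h$ divides $p$, it follows that $p=p_0\Pi_h$ with a constant $p_0$, and
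$$\bigl|p_0\,(L_1L_2)(-gh)\bigr|=\frac1{\mathbf k!}\Bigl(\frac{\gamma(g)}{\sqrt{\omega_1\omega_2}}\Bigr)^{|\mathbf k|}. \tag{3.7}$$

The roots orthogonal to $h$ form a product of systems of type $A$ and one system $D_{\ell/2}$. Their Weyl group has index two in $W_h$, and $\Pi_h(\delta)=2^{1-\ell/2}\,\mathbf k!$. The limit used in the proof of Weyl's dimension formula therefore gives
$$\lim_{\lambda\to-gh}\frac{\sum_{w\in W_h}\chi(w)e_{w\lambda}}{\Pi_h(\lambda)}=\frac{2^{\ell/2}}{\mathbf k!}\Bigl(\frac{2\pi i}{\omega_1\omega_2}\Bigr)^{|\mathbf k|}\Pi_h\,e_{-gh}. \tag{3.8}$$
From (A.1) and (3.1) we also have
$$\varphi(x)=\pm\gamma(g)^N\frac{D_1(x)}{D_2(x)},\qquad \frac{D_1(\lambda)}{(L_1L_2)(\lambda)}=\pm\prod_{\alpha\in R_+}\frac{\gamma(g-\alpha\cdot\lambda)}{\gamma(-\alpha\cdot\lambda)}. \tag{3.9}$$

By (3.6)–(3.9), $E_\rho$ is a constant multiple of $\Psi(x,-gh)=\Psi(x,gh)$. The modulus of the constant is
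$$2^{-\ell/2}\gamma(g)^N\Bigl(\frac{\gamma(g)\sqrt{\omega_1\omega_2}}{2\pi}\Bigr)^{|\mathbf k|}\lim_{\lambda\to-gh}\Bigl|\frac{D_1(\lambda)}{(L_1L_2)(\lambda)\,\Pi_h(\lambda)}\Bigr|
=2^{-\ell/2}\gamma(g)^{N+2|\mathbf k|}\prod_{\alpha\cdot h>0}\Bigl|\frac{\gamma(g+g\,\alpha\cdot h)}{\gamma(g\,\alpha\cdot h)}\Bigr|.$$
Here (A.2) was used for the roots orthogonal to $h$.

Let $n_J$ be the dimension of the $J$-eigenspace of $h$ in $\mathfrak{so}(2N)$, so that $n_0=N+2|\mathbf k|$. The last expression equals
$$2^{-\ell/2}\prod_{J\ge0}\bigl|\gamma((J+1)g)\bigr|^{\,n_J-n_{J+1}}.$$
Since $n_J-n_{J+1}$ is the multiplicity of spin $J$, this is $2^{-\ell/2}|B_\rho(g)|$. $\Box$

### 3.5. Passage to all couplings

**Proof** of Theorem 1. Fix $m_1,m_2\ge1$ and $\omega_2$. Let $\tau=\omega_1/\omega_2$ vary in the interval
$$\frac{m_2}{m_1+1}<\tau<\frac{m_2+1}{m_1},$$
on which both couplings (3.1) are positive. At its right end $g^*\to0$. For irrational $\tau$ near that end, Theorem 3, Proposition 1 and the positivity of $Z_\rho^\sigma$ give
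$$Z_\rho^\sigma(g)=\tfrac12\bigl|B_\rho(g)\,B_\sigma(g^*)\,\Psi(g^*h_\sigma,\,gh_\rho)\bigr|. \tag{3.10}$$

The left side is real analytic in $\tau$. By Section 3.1, the expression under the modulus sign is meromorphic in $\tau$ near the interval. So the square of the right side is a ratio of real analytic functions. Hence (3.10) holds on the whole interval outside a discrete set.

Now exchange $(\omega_1,m_1)$ with $(\omega_2,m_2)$. This preserves $\gamma$ and $\Theta$, exchanges $g$ with $g^*$, and exchanges $D_1$ with $D_2$. Since $\Theta$ is symmetric, it replaces $\Psi(x,\lambda)$ by $\Psi(\lambda,x)$. So formula (3.10) for $Z_\sigma^\rho(g^*)$ has the same right side. By continuity, (1.6) holds on the whole interval.

For fixed periods with irrational ratio, the couplings (3.1) are dense in $(0,Q)$. Continuity gives (1.6) for all real parameters, and holomorphy in $g$ gives it in the strip (1.1). $\Box$

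## 4. Proof of the specialization formula

Let $V$ be a space of dimension $v$, and let $\mathbf a=\{a_1,\dots,a_n\}$. Put $\mathbf a^{(2)}=\Lambda^2\mathbf a$ if $V$ is symplectic and $\mathbf a^{(2)}=S^2\mathbf a$ if $V$ is orthogonal. For $\operatorname{Re}a_k>0$ consider
$$I_V(\mathbf a;E)=\frac1{\gamma(\mathbf a^{(2)})}\int\gamma(\mathbf a+\mathbf z)\,E(\mathbf z)\,dm(z). \tag{4.1}$$
We assume that $E$ is invariant and holomorphic on a closed strip $|\operatorname{Re}z_j|\le\vartheta$, where $2\vartheta<\min(\omega_1,\omega_2)$. We also assume that there, for some $c>0$,
$$|E(\mathbf z)|\le C\exp\frac\pi{\omega_1\omega_2}\Bigl((nQ-2c)\sum_j|\operatorname{Im}z_j|-Q\sum_{\alpha>0}|\operatorname{Im}\alpha\cdot z|\Bigr). \tag{4.2}$$
By (A.3), the integrand then decays exponentially when $\operatorname{Re}\sum a_k<c$.

**Lemma 4.** *The function $I_V(\mathbf a;E)$ extends holomorphically to the domain $|\operatorname{Re}a_k|<\vartheta$, $\operatorname{Re}\sum a_k<c$. Suppose that $\mathbf a=\mathbf a'\cup\mathbf b$, where $\mathbf b=-\mathbf b$, $|\mathbf b|\le v$, and $|\mathbf b|$ is even if $V$ is symplectic. Then*
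$$I_V(\mathbf a;E)=I_{V'}\bigl(\mathbf a';E(\,\cdot\cup\mathbf b)\bigr), \tag{4.3}$$
*where $V'$ has the type of $V$ and dimension $v-|\mathbf b|$.*

**Proof.** Move every contour to the line $\operatorname{Re}z_j=-\vartheta$. The integral becomes a finite sum of terms. In each term, every variable either runs over this line or is fixed by a residue at a point $-a_k$. By (A.2), the residue of the singular factor, together with the normalization of $dz_j$, equals $1$. Two variables cannot occupy the same point, because the measure vanishes there.

The sum is meromorphic in the stated domain. We examine it at generic points of its possible polar hyperplanes.

* There is no pole at $a_k=a_l$, since the two residues combine into an integral over a small circle.
* At $a_k+a_l=0$, a term in which exactly one of the points $-a_k,-a_l$ is occupied has the simple pole $\gamma(a_k+a_l)$. If both are occupied, the double pole is cancelled by a double zero of the measure.
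* At $a_k=0$ there is at most a simple pole. For symplectic $V$ it is cancelled by the factor $1/\gamma(\pm2a_k)$ of the measure.

The prefactor in (4.1) removes the remaining poles. This proves holomorphy.

The condition (4.2), with the same $c$, is inherited by the right side of (4.3). So it is enough to prove (4.3) for generic $\mathbf a'$ in the following three cases.

**Case 1: $\mathbf b=\{a,-a\}$.** Only the terms with exactly one variable at $\pm a$ survive. There are $2r$ equal contributions, and they convert the normalizing constant of $V$ into that of $V'$.

For the other variables $z'$, the factor $\gamma(\mathbf b+\mathbf z')$ cancels against the measure. The factor $\gamma(\mathbf a'+\mathbf b)$ cancels against the prefactor. The remaining factor $\gamma(\pm2a)$ cancels against the measure if $V$ is symplectic, and against the prefactor if $V$ is orthogonal.

**Case 2: $\mathbf b=\{0\}$ and $v=2r$.** Only the terms with one variable at $0$ survive. There are $r$ of them, and $r/(2^rr!)$ is the normalizing constant in dimension $2r-1$. Each other variable acquires the factor $\gamma(\pm z_j)/\gamma(\pm z_j)^2$, which accounts for the short roots. Each $a_k\in\mathbf a'$ gives $\gamma(a_k)^2/\gamma(a_k)$, which accounts for the zero weight.

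**Case 3: $\mathbf b=\{0\}$ and $v=2r+1$.** Let $a\to0$ be the parameter in question. Then $\gamma(a)/\gamma(2a)\to2$, which gives the normalizing constant in dimension $2r$. The factors $\gamma(a\pm z_j)$ cancel the short roots, and the prefactor cancels the factors $\gamma(a_k)$. The terms with a variable at $-a$ tend to zero. $\Box$

Put $E_i=\varphi F_i$, and let $V_i$ be the space of dimension $d_i$. By (1.2) and (1.10),
$$E_{i-1}(\mathbf x)=I_{V_i}(g^*/2+\mathbf x;E_i). \tag{4.4}$$
Let $\widehat E_i(\operatorname{Im}z)$ be given by the same formula as $E_i$, with each pair of gamma functions replaced by its majorant (Appendix B). Put $\vartheta_i=4^{i-\ell-1}\min(\omega_1,\omega_2)$.

**Lemma 5.** *If $g^*<\vartheta_0$, then $E_i$ is holomorphic for $|\operatorname{Re}z_j|\le\vartheta_i$, and there $|E_i|\le C\widehat E_i$.*

**Proof.** We use descending induction, starting from $E_\ell=1$. Apply Proposition 2 to the chain $V_{i-1},\dots,V_\ell$ with $x=0$. It shows that the bound for $E_i$ implies (4.2) with $n=d_{i-1}$ and some $c>ng^*/2$. By Lemma 4 and (4.4), $E_{i-1}$ is holomorphic for $|\operatorname{Re}x_j|<\vartheta_i-g^*/2$.

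Let $|\operatorname{Re}x_j|\le3\vartheta_i/8$ and $\mathbf a=g^*/2+\mathbf x$. Suppose first that $x$ stays at a fixed distance from the finitely many hyperplanes $a_k=0$ and $a_k=\pm a_l$, $k\neq l$. Then, in the residue expansion of Lemma 4, all factors are bounded by constant multiples of their majorants.

The logarithm of the majorant integrand is Lipschitz. So its value at a point is at most a constant times its integral over a unit neighbourhood. Hence every term of the expansion is bounded by $C\widehat E_{i-1}$.

Every point with $|\operatorname{Re}x_j|\le\vartheta_{i-1}$ is the centre of a disc of radius less than $\vartheta_i/8$, in a fixed generic complex direction, whose boundary keeps a uniform distance from those hyperplanes. The maximum principle gives the bound at such a point. $\Box$

**Proof** of Theorem 3. Holomorphy follows from Lemma 5. Put
$$\mathbf b_i=\bigcup_jg^*\,\mathrm{Str}(\sigma_j-i),\qquad \mathbf c_i=\{(\sigma_j-i+1)g^*/2:\ \sigma_j\ge i\}.$$
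Then $|\mathbf b_i|=d_i-v_i\le d_i$, and $g^*/2+\mathbf b_{i-1}=\mathbf b_i\cup\mathbf c_i$.

For $\mathbf z$ of size $v_i$ put $\bar E_i(\mathbf z)=E_i(\mathbf z\cup\mathbf b_i)$. In particular $\bar E_0=E_\rho(g^*h_\sigma)$ and $\bar E_\ell=1$. By (4.3) and (4.4), for imaginary $x$,
$$\bar E_{i-1}(\mathbf x)=\frac{\varphi(x)}{\gamma(\mathbf c_i^{(2)})\,\gamma(g^*/2+\mathbf c_i+\mathbf x)}\int K(x,z)\,\gamma(\mathbf c_i+\mathbf z)\,\bar E_i(\mathbf z)\,dm(z). \tag{4.5}$$
All remaining parameters have positive real part, so the integral is over imaginary $z$.

The multiset $\mathbf c_i$ consists of $g^*/2+\mathbf c_{i+1}$ and $f_i$ copies of $g^*/2$. When we iterate (4.5), the additional factors at node $i$ therefore reduce to $\gamma(g^*/2+\mathbf z)^{f_i}$. This gives
$$Z_\rho^\sigma(g)=2^{\ell/2-1}E_\rho(g^*h_\sigma)\prod_{i\geq1}\gamma(\mathbf c_i^{(2)}).$$

The elements of $\mathbf c_i^{(2)}$ are the numbers $(J+1)g^*$ with $J=(\sigma_j+\sigma_k)/2-i$ and $\sigma_j,\sigma_k\ge i$. Here $j<k$ for odd $i$, and $j\le k$ for even $i$. By the Clebsch–Gordan rule, these $J$ are exactly the spins in $\Lambda^2\bigl(\bigoplus_j\mathbb C^{\sigma_j}\bigr)=\mathfrak{so}(2N)$. So the product equals $B_\sigma(g^*)$. This proves Theorem 3 and completes the proof of Theorem 1. $\Box$

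## Appendix A. Hyperbolic gamma function

The following facts can be found in [Ru1] and [BDKK1, Appendix A]. The function $\gamma$ is symmetric in the periods, real on the real axis and positive on $(0,Q)$. Its poles are the points $-j\omega_1-k\omega_2$, and its zeros are the points $Q+j\omega_1+k\omega_2$, with integers $j,k\ge0$. It satisfies
$$\gamma(u+\omega_s)=[u]_s\,\gamma(u),\qquad \gamma(u)\gamma(Q-u)=1, \tag{A.1}$$
$$\gamma(u)\sim\frac{\sqrt{\omega_1\omega_2}}{2\pi u},\qquad u\to0, \tag{A.2}$$
$$\gamma(a\pm u)\sim\exp\frac{\pi i(Q-2a)u}{\omega_1\omega_2},\qquad \operatorname{Im}u\to+\infty. \tag{A.3}$$
The last relation is uniform for bounded $a$ and $\operatorname{Re}u$. It is also locally uniform for complex periods near positive ones.

## Appendix B. Bounds and asymptotics for integrals

Consider an alternating chain $V_0,\dots,V_\ell=0$ with dimensions $v_i$. Take the integrand of (1.5), with external variables $x=z^{(0)}$. Assume that
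$$b_i:=v_{i-1}+v_{i+1}+f_i-2v_i\mp2\ge0,\qquad 0<i<\ell,$$
with the upper sign at symplectic nodes. Both for (1.5) and for (1.10), where $v_i=d_i$ and $f_i=0$, formula (1.4) gives $b_i=\rho_i-\rho_{i+1}$. The assumption also holds for every tail of these chains.

The **majorant** of a pair $\gamma(a\pm u)$ is $\exp\bigl(-\pi(Q-2\operatorname{Re}a)|\operatorname{Im}u|/\omega_1\omega_2\bigr)$. The majorant of the inverse pair is the inverse of this. By (A.3), each pair is bounded by a multiple of its majorant when $\operatorname{Re}u$ is bounded and $u$ stays away from the poles.

The majorant of the whole integrand is $e^{-\beta\Delta}$, where $\beta=\pi\operatorname{Re}g/\omega_1\omega_2$ and $\Delta$ is piecewise linear. Let $n_i(s)$ be the number of variables of node $i$ with $|\operatorname{Im}z_j^{(i)}|>s$. We use the identity $|a+b|+|a-b|=2\max(|a|,|b|)$. The contributions to $\Delta$ are then the integrals over $s>0$ of the following expressions:

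* $v_{i-1}n_i+v_in_{i-1}-2n_{i-1}n_i$ from a kernel function;
* $f_in_i$ from the flavours;
* $2n_i^2-2v_in_i\mp2n_i$ from $\varphi\,dm$.

Adding them, we obtain
$$\Delta=\int_0^\infty Y(s)\,ds,\qquad Y=(v_1-n_0)n_0+\sum_{i=1}^{\ell-1}b_in_i+\sum_{i=1}^{\ell}(n_{i-1}-n_i)^2. \tag{B.1}$$
Let $\|z\|$ be the largest modulus of the imaginary part of an integration variable.

**Proposition 2.** *For bounded $x$ we have $\Delta\ge\|z\|-C$. Hence the integrals converge absolutely, also on the contours of Section 2. They are holomorphic in $x$, in $g$, and in the periods near positive values.*

**Proof.** If $n_0=0$ and some $n_i\ne0$, then $Y\ge1$. This gives the inequality. By the uniformity in (A.3), exponential decay persists under small complex changes of the parameters. $\Box$

**Proposition 3.** *Let $h=h_\rho$, and let $\mathbf k$ be as in Section 3.4.*

*(a) For $y_1\ge\dots\ge y_N\ge0$ we have $F_\rho(iy)\le C(1+y_1)^Ce^{-2\beta(\delta-h)\cdot y}$.*

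*(b) We have*
$$\lim_{y_N\to\infty}\cdots\lim_{y_1\to\infty}y^{-\mathbf k}\,e^{2\beta(\delta-h)\cdot y}F_\rho(iy)=\frac1{\mathbf k!}\Bigl(\frac{\gamma(g)}{\sqrt{\omega_1\omega_2}}\Bigr)^{|\mathbf k|}.$$

**Proof.** (a) Put $p=n_0\ge1$ and $a_i=n_{i-1}-n_i$. Summation by parts in (B.1) gives
$$Y=2(\delta_1+\dots+\delta_p)-\sum_ia_i(\rho_i-a_i).$$
The numbers $\theta_i=\min(2h_p,\rho_i+1)$ are even and nonincreasing. Since $n_i\ge0$, we have $\sum\theta_ia_i\le2h_pp$. Since $\rho_i-\theta_i$ is odd, we also have
$$\sum_ia_i(\rho_i-\theta_i-a_i)\le\sum_i\frac{(\rho_i-\theta_i)^2-1}4=2\sum_{j\le p}(h_j-h_p).$$
Hence $Y\ge2\sum_{j\le p}(\delta_j-h_j)$. It follows that $\Delta\ge2(\delta-h)\cdot y+\max(\|z\|-y_1,0)$, and integration proves (a).

(b) If $\rho_1\ge3$, let $\rho^\circ$ be obtained from $\rho$ by subtracting $2$ from the last part equal to $\rho_1$. If $\rho=(1^{2N})$, let $\rho^\circ=(1^{2N-2})$. In both cases $h_{\rho^\circ}=(h_2,\dots,h_N)$.

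Put $k=k_1$. The chain of $\rho^\circ$ is obtained by removing one variable from each of the nodes $0,\dots,k$. Moreover $b_1=\dots=b_k=0$, and either $b_{k+1}>0$ or node $k+1$ has no variables. Since $d_1=2(\delta_1-h_1)$, it is enough to prove, for fixed imaginary $x'$, that
$$\lim_{X\to\infty}X^{-k}e^{\beta d_1X}F_\rho(iX,x')=\frac1{k!}\Bigl(\frac{\gamma(g)}{\sqrt{\omega_1\omega_2}}\Bigr)^kF_{\rho^\circ}(x'),\qquad F_\emptyset=1. \tag{B.2}$$

By symmetry, at each node $j=1,\dots,k$ we may take the variable of largest modulus to be the first one and to have positive imaginary part. This converts the normalizing constants into those of $\rho^\circ$. Write that variable as $iXu_j$, put $u_0=1$, and denote all other integration variables by $z'$.

Replacing $x'$ by $0$ changes $\Delta$ by a bounded amount. For $x'=0$, the quantity $Y-d_1n_0$ is a nonnegative integer. It vanishes exactly when $(n_0,\dots,n_\ell)=(1,\dots,1,0,\dots,0)$ with between $0$ and $k+1$ ones. Therefore
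$$\Delta-d_1X\ge\max\bigl(\|z'\|,\ X(u_1-u_0),\dots,X(u_k-u_{k-1})\bigr)-C.$$
For $X\ge1$ this gives an integrable bound in the variables $(u,z')$, independent of $X$.

Outside the closed simplex $1\ge u_1\ge\dots\ge u_k\ge0$, the rescaled integrand tends to zero. Inside the simplex, (A.3) applies to every pair that contains a large variable, and the product of these pairs is asymptotic to $e^{-\beta d_1X}$. What remains is the integrand of $F_{\rho^\circ}(x')$, times a factor $\gamma(g)/\sqrt{\omega_1\omega_2}$ for each $u_j$. The simplex has volume $1/k!$, so dominated convergence proves (B.2). $\Box$
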